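\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\AQ}{AQ}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Finite type approximation of singular Noetherian rings\\ via complete intersection maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
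\maketitle

\begin{abstract}
We determine which Noetherian rings are filtered colimits of finitely generated rings along locally complete intersection homomorphisms. For a quasi-excellent ring $B$ the only obstruction is a class in $K_{-1}(B)$, which can be nonzero even when $B$ is excellent and Gorenstein.
\end{abstract}

{\footnotesize{\it 2020 Mathematics Subject Classification.} Primary 13B40; Secondary 13D03, 13F40, 19D35}

{\footnotesize{\it Key words and phrases}: N\'eron--Popescu desingularization, Noetherian approximation, cotangent complex, negative $K$-theory.}

\section{Introduction}

In \cite{Pop86} Popescu proved that a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones. In \cite{Pop19} he answered a question of Swan by showing that every regular local ring is a filtered colimit of regular local rings essentially of finite type over $\Z$. The singular form of this question asks when a Noetherian ring $B$ is a filtered colimit of finitely generated rings $B_i$ with the same singularities as $B$. We take this to mean that the maps $B_i\to B$ are locally complete intersection (lci) in the sense of Avramov \cite{Avr99}. Such approximations retain properties like being Cohen--Macaulay or Gorenstein, which approximation by arbitrary subrings loses.

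Certain nilpotent thickenings of regular local rings are treated in \cite[Theorem 17]{Pop19}. Approximations of this kind over complete local rings have, as we recall, been announced in lectures by S.~Lyu, partly in joint work with S.~Li and B.~Zavyalov. We claim no novelty for that case, which is recovered in Section~\ref{sapprox}. It depends on a presentation of $B$ as a quotient of a regular ring, and such a presentation need not exist even for complete intersections \cite{HJ12}. As far as we know, no criterion was available for general Noetherian rings, or even for excellent local ones.

We give a complete answer in Theorem~\ref{main}. A Noetherian ring $B$ has such an approximation if and only if its formal fibres are lci, each $B/\p$ is lci on a nonempty open set, and a class $\kappa(B/\Z)\in K_{-1}(B)$ vanishes. The first two conditions hold for all quasi-excellent rings. The theorem also holds over more general bases, including all quasi-excellent $\Q$-algebras. When the class vanishes, it yields approximations which preserve the Cohen--Macaulay property, the Gorenstein property or flatness (Corollary~\ref{properties}). In Theorem~\ref{example} we construct an excellent Gorenstein ring whose class is nonzero, so a dualizing complex does not suffice.

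The class $\kappa$ is extracted from the cotangent complex in Sections~\ref{sfun} and~\ref{sclass}. It is modelled on Drinfeld's class of an almost projective module \cite{Dri06}. Section~\ref{sglue} glues an approximation of $B_f$ to one of the $f$-adic completion of $B$. The affine blow-up used there comes from N\'eron--Popescu desingularization and the work of Elkik (see \cite{Elk73,Swa98}). The gluing requires a certain conormal module to be stably free, and the vanishing of $\kappa$ lets us arrange this at every step of a Noetherian induction.

\section{Complete intersection homomorphisms}

Rings are commutative and Noetherian. Complexes are indexed homologically and vanish in degrees $\ll0$, and their tensor products are derived. A complex is \emph{pseudo-coherent} if its homology modules are finitely generated. It is perfect exactly when it is pseudo-coherent and has finite flat dimension.

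We write $L_{B/C}$ for the cotangent complex of $C\to B$, and $\AQ_n(B/C;X)=H_n(L_{B/C}\otimes_BX)$. The complex $L_{B/C}$ is pseudo-coherent when $B$ is essentially of finite type over $C$.

If $\q\in\Spec B$ lies over $\p\in\Spec C$, there is a \emph{Cohen factorization} $C_\p\to C'\to\widehat{B_\q}$. Here $C'$ is complete local, the first map is flat with regular closed fibre, and the second is surjective. The map $C\to B$ is \emph{c.i.\ at $\q$} if the kernel of this surjection is generated by a regular sequence. It is \emph{lci} if this holds for every $\q$. We use the following results of Avramov \cite[Introduction, (1.2), (1.4), (1.8)]{Avr99}, \cite{Avr75}.
\begin{enumerate}
\item[(A1)] The map is c.i.\ at $\q$ if and only if $\AQ_2(B/C;k(\q))=0$.
\item[(A2)] It is lci if and only if $\AQ_2(B/C;-)=0$, if and only if $L_{B/C}$ has flat dimension at most $1$.
\item[(A3)] It is lci if it is locally of finite flat dimension and $\AQ_3(B/C;-)=0$.
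\item[(A4)] A flat map is lci if and only if its fibres are lci rings. A map from a regular ring is lci if and only if its target is an lci ring. Being an lci ring descends along faithfully flat maps.
\end{enumerate}

\begin{lemma}\label{jz}
Let $C\to D\to B$ be ring homomorphisms.
\begin{enumerate}
\item If both are lci, so is their composite.
\item If $C\to D$ is smooth and $C\to B$ is lci, then $D\to B$ is lci.
\item If $D\to B$ is lci, then $\AQ_n(D/C;X)\cong\AQ_n(B/C;X)$ for $n\geq2$ and all $B$-modules $X$. If $C\to B$ is also lci, then $L_{D/C}\otimes_DB$ has flat dimension at most $1$, and $C\to D$ is c.i.\ on the image of $\Spec B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply (A1) and (A2) to the Jacobi--Zariski sequence.
\end{proof}

\begin{lemma}\label{congruent}
Let $R$ be an $A$-algebra and $f\in R$, and suppose that $f^N$ kills the $f$-power torsion of $R$. Let $\varphi,\psi:P\to R$ be $A$-algebra maps which agree modulo $f^{N+1}$, and let $\q$ be a prime containing $f$. Then $\varphi$ is c.i.\ at $\q$ if and only if $\psi$ is.
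\end{lemma}
\begin{proof}
Put $k=k(\q)$. By (A1), a map $P\to R$ is c.i.\ at $\q$ exactly when $\AQ_n(P/A;k)\to\AQ_n(R/A;k)$ is surjective for $n=2$ and injective for $n=1$. We show that $\varphi$ and $\psi$ induce the same maps for $n\geq1$.

Write $\psi(x)-\varphi(x)=f^{N+1}\delta(x)$. The element $\varepsilon(x)=f^N\delta(x)$ is independent of the choice of $\delta(x)$, and
\[\varepsilon(xy)=\varphi(x)\varepsilon(y)+\varepsilon(x)\varphi(y)+f\varepsilon(x)\varepsilon(y).\]
So $x\mapsto\varphi(x)+\varepsilon(x)X$ is an $A$-algebra map $P\to Q=R[X]/(X^2-fX)$. Its composites with $\pi_0:X\mapsto0$ and $\pi_1:X\mapsto f$ are $\varphi$ and $\psi$.

The maps induced by $\pi_0$ and $\pi_1$ agree on the image of $\AQ_n(R/A;k)$ in $\AQ_n(Q/A;k)$. For $n\geq2$ this image is everything, since $R\to Q$ is lci. For $n=1$, map $Q_0=A[s,X]/(X^2-sX)$ to $Q$ by $s\mapsto f$. The relation $X^2-sX$ has zero differential over $k$, so $\AQ_1(Q_0/A;k)\to\AQ_1(Q/R;k)$ is onto. Hence $\AQ_1(Q/A;k)$ is spanned by the images of $\AQ_1(R/A;k)$ and $\AQ_1(Q_0/A;k)$. Both $\pi_i$ kill the second image, because their restrictions to $Q_0$ factor through $A[s]$.
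\end{proof}

\section{Approximable algebras. Application to complete local rings}\label{sapprox}

From now on $A$ is a quasi-excellent ring such that $[k:k^p]<\infty$ for each of its residue fields $k$ of characteristic $p>0$. The main case is $A=\Z$. Every $A$-algebra of finite type satisfies the same hypothesis.

\begin{definition}
A \emph{chart} of an $A$-algebra $B$ is an lci $A$-algebra map $C\to B$ with $C$ of finite type. We call $B$ \emph{approximable} if every map to $B$ from an $A$-algebra of finite type factors through a chart.
\end{definition}

\begin{lemma}\label{system}
An $A$-algebra $B$ is approximable if and only if it is the colimit of a directed system of $A$-algebras $B_i$ of finite type in which all the maps $B_i\to B_j$ and $B_i\to B$ are lci.
\end{lemma}
\begin{proof}
Such a colimit is clearly approximable. Conversely, we construct charts $B_\sigma$, indexed by the finite subsets $\sigma$ of $B\times\mathbb N$, by induction on $|\sigma|$. Let $C\subseteq B$ be the subalgebra generated by the first coordinates of the elements of $\sigma$ and by the images of the $B_\tau$ with $\tau\subsetneq\sigma$. Factor $C\to B$ through a chart $D$. By Lemma~\ref{jz}(3), the finitely many maps $B_\tau\to C\to D$ are c.i.\ on an open set $U\subseteq\Spec D$ containing the image of $\Spec B$.

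Let $a_1,\dots,a_s$ define the complement of $U$. They generate the unit ideal of $B$, so $D\to B$ extends to
\[B_\sigma=D[z_1,\dots,z_s]/\bigl(\textstyle\sum a_iz_i-1\bigr).\]
This algebra is smooth over $D$ and its spectrum maps into $U$. By Lemma~\ref{jz}, the maps $B_\tau\to B_\sigma$ and $B_\sigma\to B$ are lci. The transition maps factor through subalgebras of $B$, so they are compatible and the colimit is $B$.
\end{proof}

\begin{lemma}\label{torind}
Let $C\to B$ be lci, and let $F_2\to F_1\to F_0$ be a complex of finite free $C$-modules which becomes exact at $F_1$ over $B$. Put $M=\coker(F_1\to F_0)$. Then $\Tor_i^C(M,B)=0$ for $i>0$. If $M=C/I$, then $C/I\to B/IB$ is lci.
\end{lemma}
\begin{proof}
We can enlarge $F_2$ so that the complex begins a free resolution of $M$. It remains exact at $F_1$ over $B$, so $\Tor_1^C(M,B)=0$. Take a Cohen factorization at $\q$, with $\widehat{B_\q}=C'/(\mathbf x)$ for a regular sequence $\mathbf x$. Then $\Tor_i^C(M,\widehat{B_\q})$ is the Koszul homology $H_i(\mathbf x;M\otimes_CC')$. It vanishes for $i=1$, hence for all $i>0$. The last assertion follows from (A2) and Tor-independent base change for the cotangent complex.
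\end{proof}

\begin{corollary}\label{inherit}
An algebra essentially of finite type over an approximable algebra $B$ is approximable.
\end{corollary}
\begin{proof}
The claim is clear for polynomial rings over $B$. Consider a quotient $B/I$ and a map $A[x]/(g)\to B/I$. Lift the images of the variables to $B$ and choose an exact sequence $B^a\to B^b\to B\to B/I\to0$. There is a chart $C$ of $B$ over which these lifts and the complex $B^a\to B^b\to B$ are defined, with the elements $g(x)$ in the image of $C^b\to C$. Lemma~\ref{torind} gives the required chart of $B/I$. Finally, a map from an algebra of finite type to a localization of $B$ factors through some $B_u=B[x]/(ux-1)$, and localization maps are lci.
\end{proof}

\begin{proposition}\label{complete}
Every complete local $A$-algebra $B$ is approximable.
\end{proposition}
\begin{proof}
Let $K$ be the residue field of $B$, let $\p$ be the kernel of $A\to K$, and put $k=k(\p)$. There is a formally smooth complete local $k$-algebra with residue field $K$. In characteristic zero take $K$. In characteristic $p$, choose a $p$-basis $a_1,\dots,a_r$ of $k$. Since $k$ is formally \'etale over $\mathbb F_p[a_1,\dots,a_r]$, the rule $a_i\mapsto a_i+\tau_i$ makes $K[[\tau_1,\dots,\tau_r]]$ such an algebra.

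It lifts to a formally smooth complete local $A_\p$-algebra \cite[$0_{\rm IV}$, 19.7.1, 19.7.2]{EGA}, which maps to $B$ by formal smoothness. Adjoining power series variables, we get a surjection $R\to B$ with $R$ formally smooth over $A_\p$. A formally smooth local map with quasi-excellent source is regular \cite{And74}. So $R$ is a filtered colimit of smooth $A$-algebras by Popescu's theorem. These are charts of $R$ by Lemma~\ref{jz}(2), and Corollary~\ref{inherit} applies.
\end{proof}

\section{Preliminaries on coherent functors}\label{sfun}

An additive functor on finitely generated $B$-modules is \emph{coherent} if it is the cokernel of a map $\Hom(Y,-)\to\Hom(Y',-)$ with $Y,Y'$ finitely generated \cite{Aus66}. Coherent functors are closed under kernels, cokernels, extensions and direct summands. They are the finitely presented objects of the functor category.

We consider functors $G=H_n(E\otimes_B-)$, where $E$ is a complex. They are half exact and commute with filtered colimits. We say that $G$ is \emph{coherent over} a $B$-algebra $B'$ if its restriction to finitely generated $B'$-modules is coherent. This holds for every $B'$ when $E$ is pseudo-coherent.

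\begin{definition}
The functor $G$ is \emph{constructible} if, for every prime $\p$, it is coherent over $\widehat{B_\p}$ and over $(B/\p)_h$ for some $h\notin\p$.
\end{definition}

In an exact sequence of five such functors, the middle one is constructible if the other four are. Part (1) of the next lemma is the Nakayama lemma of Ogus and Bergman \cite{OB72}.

\begin{lemma}\label{nak}
Let $G=H_n(E\otimes_B-)$.
\begin{enumerate}
\item Suppose $(B,\m,k)$ is local and $G$ preserves finite generation. If $G(k)=0$, then $G=0$.
\item Suppose $B$ is a domain and $G$ is coherent. If $G$ kills the fraction field, then it kills all $B_h$-modules for some $h\neq0$.
\item Suppose $G$ is constructible. Then it preserves finite generation. If $G(k(\p))=0$, then $G$ kills all $B_g$-modules for some $g\notin\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Otherwise choose a prime $\p$ maximal with $G(B/\p)\neq0$, and $x\in\m\setminus\p$. A prime filtration shows that $G(B/(\p,x))=0$. So $x$ acts surjectively on $G(B/\p)$, contradicting Nakayama's lemma.

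(2) The map $Y'\to Y$ presenting $G$ is injective over the fraction field, hence split injective over some $B_h$.

(3) Let $X$ be finitely generated. Each $G(X)_\p$ is finitely generated, by descent from $\widehat{B_\p}$. To show that $G(X)$ is finitely generated, we may assume that $X=B/\q$ and that the claim holds for smaller supports. Choose $h\notin\q$ with $G$ coherent over $(B/\q)_h$. Then $G(X)_h$ is finitely generated over $B_h$, and $G(X)/hG(X)\subseteq G(X/hX)$ is finitely generated. A finite subset of $G(X)$ generating both of them generates $G(X)$ at every prime, by Nakayama's lemma.

Let $U$ be the set of primes $\p$ with $G(k(\p))=0$. By (1), $G$ kills all $B_\p$-modules for $\p\in U$, so $U$ is stable under generization. By (2), $U$ contains a nonempty open subset of $V(\p)$ for each $\p\in U$. Hence $U$ is open \cite[Theorem 24.2]{Mat86}, and the claim follows.
\end{proof}

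For a module $N$ put $T_N=\Tor_1^B(N,-)$. If $M$ is finitely generated, then $T_M\cong\underline{\Hom}(\operatorname{Tr}M,-)$, where $\operatorname{Tr}$ is the transpose \cite{AB69}. So the endomorphisms of $T_M$ are the endomorphisms of $M$ modulo those factoring through a free module.

\begin{lemma}\label{telescope}
Let $N$ be a $B$-module.
\begin{enumerate}
\item If $T_N$ is coherent over a faithfully flat $B$-algebra, then it is coherent.
\item If $T_N$ is coherent, there are a finitely generated module $M$, a map $M\to N$, and an endomorphism $e$ of $M$ with the following properties. The map $e^2-e$ factors through a free module. If $N'=\varinjlim(M\xrightarrow{1-e}M\xrightarrow{1-e}\cdots)$, then the cone of $M\to N\oplus N'$ has flat dimension at most $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $N=\varinjlim M_\lambda$ with each $M_\lambda$ finitely generated. If $T_N$ is coherent, then:
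\begin{enumerate}
\item[(a)] $T_{M_\lambda}\to T_N$ is onto for some $\lambda$;
\item[(b)] for every $\lambda$, the kernel of $T_{M_\lambda}\to T_N$ maps to zero in some $T_{M_\mu}$.
\end{enumerate}
Indeed, $T_N$ and these kernels are finitely presented. Conversely, (a) and (b) make some $T_{M_\mu}\to T_N$ a split surjection, so $T_N$ is coherent. Both conditions descend along faithfully flat maps, which proves (1).

For (2), take $M=M_\mu$ and let $e$ induce the idempotent $T_M\to T_N\to T_M$. Then $T_{N'}$ is the complementary summand. Thus $M\to N\oplus N'$ induces an isomorphism on $\Tor_1(-,X)$ for all $X$, and by dimension shifting on $\Tor_i(-,X)$ for all $i\geq1$.
\end{proof}

\section{The obstruction class in $K_{-1}(B)$}\label{sclass}

Let $\cQ(B)$ be the Verdier quotient of the derived category $D^-(B)$ by the complexes of finite flat dimension. Let $\cS(B)$ be the quotient of the pseudo-coherent complexes by the perfect ones.

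\begin{lemma}\label{ff}
Let $M\to F$ be a map from a pseudo-coherent complex to a complex of finite flat dimension. There is a map $M'\to M$ with perfect cone such that $M'\to F$ is zero. Consequently $\cS(B)\to\cQ(B)$ is fully faithful.
\end{lemma}
\begin{proof}
Represent $M$ by finite free modules. If $F$ is a flat module placed in degree $n$, the map comes from a homomorphism $\coker(M_{n+1}\to M_n)\to F$. This factors through a finite free module $P$, and we take for $M'$ the fibre of $M\to P[n]$. The class of $F$ for which the assertion holds is closed under extensions, as one sees by applying it twice. This proves the first claim. It says that $M\to F$ factors through a perfect complex, which is Verdier's criterion for full faithfulness.
\end{proof}

A \emph{lattice} of a complex $L$ is a map $M\to L$ with $M$ pseudo-coherent and with cone of finite flat dimension. We call $L$ \emph{dominated} if it is a direct summand in $\cQ(B)$ of a pseudo-coherent complex. By Lemma~\ref{ff}, the dominated complexes form a thick subcategory, and each of them defines an object of the idempotent completion $\cS(B)^\natural$.

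The nonconnective $K$-theory of pseudo-coherent complexes vanishes, by the swindle $M\mapsto\bigoplus_{n\geq0}M[2n]$. Schlichting's localization sequence \cite{Sch06} therefore gives
\[K_0(\cS(B))=0,\qquad K_0(\cS(B)^\natural)\cong K_{-1}(B).\]
For dominated $L$ we denote its class by $\kappa(L)\in K_{-1}(B)$.

\begin{lemma}\label{lattice}
A dominated complex $L$ has a lattice if and only if $\kappa(L)=0$.
\end{lemma}
\begin{proof}
By Thomason's theorem \cite[Theorem 2.1]{Tho97}, an object of $\cS(B)^\natural$ comes from $\cS(B)$ exactly when its class comes from $K_0(\cS(B))$. So $\kappa(L)=0$ exactly when $L$ is isomorphic in $\cQ(B)$ to a pseudo-coherent complex $M$. A lattice gives such an isomorphism. Conversely, represent one by $M\leftarrow X\to L$. Lemma~\ref{ff} gives a map $M'\to M$ with perfect cone which lifts to $X$. The composite $M'\to X\to L$ is a lattice.
\end{proof}

\begin{proposition}\label{dominated}
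If $H_n(L\otimes_B-)$ is constructible for all $n\geq2$, then $L$ is dominated.
\end{proposition}
\begin{proof}
Represent $L$ by free modules and put $N=\coker(L_3\to L_2)$. The canonical and brutal truncations give a triangle
\[\tau_{\geq3}L\to\sigma_{\geq2}L\to N[2].\]
Its first term is pseudo-coherent by Lemma~\ref{nak}(3), and its second is isomorphic to $L$ in $\cQ(B)$. So it suffices to show that $N$ is dominated. The triangle also shows that $\Tor_i(N,-)$ is constructible for $i\geq1$.

Fix a prime $\p$. By Lemma~\ref{telescope}(1), $T_N$ is coherent over $B_\p$. Choose $M\to N_\p$ and $e$ as in Lemma~\ref{telescope}(2). These data, including the factorization of $e^2-e$, extend to some $B_g$ with $g\notin\p$. Form $N'$ and the cone $E$ of $M\to N_g\oplus N'$ over $B_g$. For $i\geq1$ the functor $\Tor_i(N',-)$ is a summand of $\Tor_i(M,-)$. Hence $H_2(E\otimes-)$ is constructible. It kills $k(\p)$, so after shrinking $\Spec B_g$ it is zero, by Lemma~\ref{nak}(3).

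The homology of $E$ lies in degrees $0$ and $1$, so dimension shifting gives $H_3(E\otimes-)=0$ as well. Thus over $B_g$ the functor $\Tor_2(N,-)$ is a summand of $\Tor_2(M,-)$, and is coherent. It equals $T_{\Omega N}$ for a syzygy module $\Omega N$. Finitely many of the sets $\Spec B_g$ cover $\Spec B$, so $T_{\Omega N}$ is coherent by Lemma~\ref{telescope}(1). By Lemma~\ref{telescope}(2), $\Omega N$ is dominated, and hence so is $N$.
\end{proof}

\begin{definition}
A ring $B$ is \emph{CI-quasi-excellent} if, for every prime $\p$, the fibres of $B\to\widehat{B_\p}$ are lci and $(B/\p)_h$ is lci for some $h\notin\p$.
\end{definition}

This property passes to localizations, and quasi-excellent rings have it.

\begin{proposition}\label{constr}
Let $B$ be an $A$-algebra.
\begin{enumerate}
\item If $B$ is CI-quasi-excellent, then $\AQ_n(B/A;-)$ is constructible for $n\geq2$.
\item If $B$ has a chart, then $B$ is CI-quasi-excellent.
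\end{enumerate}
\end{proposition}
\begin{proof}
Fix a prime $\p$ and put $\widehat B=\widehat{B_\p}$. By Proposition~\ref{complete} and Lemma~\ref{jz}(3), $\AQ_n(\widehat B/A;-)$ is coherent for $n\geq2$. Put $\bar A=A/(\p\cap A)$ and $R=(B/\p)_h$, choosing $h\notin\p$ so that $\Spec R$ maps into the regular locus of $\bar A$. The cone $Y$ of
\[L_{B/A}\otimes_BR\to L_{R/A}\to L_{R/\bar A}\]
is an extension of $L_{\bar A/A}\otimes R[1]$ by $L_{R/B}$, so it is pseudo-coherent.

(1) The map $B\to\widehat B$ is lci, so $\AQ_n(B/A;-)=\AQ_n(\widehat B/A;-)$ on $\widehat B$-modules for $n\geq2$. We may assume that $R$ is lci. Then $\bar A\to R$ is lci by (A4), and $\AQ_n(B/A;-)=H_{n+1}(Y\otimes-)$ on $R$-modules for $n\geq2$.

(2) By Lemma~\ref{jz}(3), $\AQ_n(B/A;-)$ is coherent over every $B$-algebra for $n\geq2$. The long exact sequences show that $\AQ_3(\widehat B/B;-)$ and $\AQ_3(R/\bar A;-)$ are coherent. The first kills the residue field of $\widehat B$, so it is zero by Lemma~\ref{nak}(1). The second kills the fraction field of $R$, since field extensions are lci. It is therefore zero after changing $h$, by Lemma~\ref{nak}(2). Now apply (A3) and (A4).
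\end{proof}

For a CI-quasi-excellent $A$-algebra $B$, Propositions~\ref{dominated} and~\ref{constr} allow us to define
\[\kappa(B/A)=\kappa(L_{B/A})\in K_{-1}(B).\]

\section{Gluing charts along a principal ideal}\label{sglue}

For a ring $S$ with a chosen element $t$, let $\bar S$ be the quotient by the $t$-power torsion. If $t^N$ kills this torsion, then the torsion meets $t^NS$ trivially, and so
\begin{equation}\label{square}
S=\bar S\times_{\bar S/t^N}S/t^N.
\end{equation}

Let $P\to D$ be a surjection with kernel $J$, and let $t\in P$ be a nonzerodivisor. Suppose that $h_1,\dots,h_r\in J$ form a regular sequence generating $J$ locally at every point of $\Spec D_t$. Put $\bar J=\ker(P\to\bar D)$. Since $\bar J_t=J_t$, we can choose $c\geq0$ with
\[t^c\bar J\subseteq(h_1,\dots,h_r)+\bar J^2.\]
Let $N>c$ be an integer such that $t^N$ kills the $t$-power torsion $T$ of $D$. Define
\[w_i=h_i/t^{N+c},\qquad P^\flat=P[\,t^{-N}\bar J,\,w_1,\dots,w_r\,]\subseteq P_t.\]

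\begin{lemma}\label{blowup}
\begin{enumerate}
\item The rule $W_i\mapsto w_i$ defines an isomorphism of $P$-algebras $(\bar D/t^N)[W]\to P^\flat/t^N$.
\item The $P$-algebra
\[P'=P^\flat\times_{(\bar D/t^N)[W]}(D/t^N)[W]\]
is of finite type, and $P'_t=P_t$. The map $P^\flat\to\bar D$ induced by $P_t\to D_t$, together with $W\mapsto0$, defines an lci surjection $P'\to D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Put $\mathfrak j=t^{-N}\bar J$. The choice of $c$ gives
\begin{equation}\label{incl}
\mathfrak j\subseteq\textstyle\sum Pw_i+t^{N-c}\,\mathfrak j^2.
\end{equation}
The map in (1) is defined because $\bar J\subseteq t^NP^\flat$. By \eqref{incl} it is surjective modulo $t$, hence surjective.

The map $P^\flat\to D_t$ has image $\bar D$, and its kernel $J^\flat$ is generated by $\mathfrak j$ and the $w_i$. By \eqref{incl}, $J^\flat=(w)+(J^\flat)^2$. So $\bar D[W]\to\gr_{J^\flat}P^\flat$ is surjective. It is bijective after inverting $t$, by the hypothesis on the $h_i$, and its source has no $t$-torsion. Hence
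\begin{equation}\label{graded}
\gr_{J^\flat}P^\flat=\bar D[W].
\end{equation}
As $t$ is a nonzerodivisor on this ring, $\gr_{J^\flat}(P^\flat/t^N)=(\bar D/t^N)[W]$. The map in (1) is thus bijective on associated graded rings. Its source is $W$-adically separated, so it is injective.

(2) There is an exact sequence
\[0\to T[W]\to P'\to P^\flat\to0,\]
so $P'_t=P_t$. The algebra $P'$ is generated over $P$ by lifts of generators of $P^\flat$, the elements $w'_i=(w_i,W_i)$, and generators of $T$. The map $P'\to D$ is defined by \eqref{square}. It carries the above sequence to $0\to T\to D\to\bar D\to0$.

The Koszul complex of $w'$ on $T[W]$ resolves $T$. At a prime of $P^\flat$ containing $J^\flat$, the $w_i$ generate $J^\flat$ by Nakayama's lemma, and they form a regular sequence by \eqref{graded}. So their Koszul complex resolves $\bar D$ there. Localizing the $P'$-module $P^\flat$ at a point of $\Spec D$ gives either zero or its local ring at such a prime. It follows that the Koszul complex of $w'$ on $P'$ resolves $D$ at every point of $\Spec D$.
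\end{proof}

\begin{proposition}\label{glue}
Let $R$ be an $A$-algebra, let $f\in R$, and let $R'$ be the $f$-adic completion of $R$. Let $C\to R$ be a map from an $A$-algebra of finite type such that $C\to R_f$ and $C\to R'_f$ are lci. Suppose that $C\to R'$ factors through a chart $D\to R'$, and that the class of the perfect complex $L_{D/C}\otimes_DR'_f$ in $K_0(R'_f)$ lies in $\Z\cdot[R'_f]$. Then $C\to R$ factors through a chart of $R$.
\end{proposition}
\begin{proof}
(I) We first put ourselves in the setting of Lemma~\ref{blowup}. Write $D=P/J$ with $P$ a polynomial ring over $C$. By Lemma~\ref{jz}, $L_{D/P}\otimes R'_f$ has flat dimension at most $1$. So it equals $V[1]$, where $V=(J/J^2)\otimes_DR'_f$ is projective. The hypothesis on $K_0$ says that $V$ is stably free. After adding variables to $P$ which map to zero in $D$, it is free.

We may adjoin the same variables to $P$ and $D$ and send them to any elements of $R'$; by Lemma~\ref{jz}(2), $D$ remains a chart. Clear denominators in a basis of $V$, write it in terms of generators of $J$, and adjoin variables for the coefficients. We may then assume that elements $h_1,\dots,h_r\in J$ give a basis of $V$.

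Let $U\subseteq\Spec D$ be the open set where the $h_i$ form a regular sequence generating $J$. It contains the image of $\Spec R'_f$. Indeed, at such a point $J$ is generated by a regular sequence, by Lemma~\ref{jz}(3), and the $h_i$ are minimal generators. If $a_1,\dots,a_s\in D$ define the complement of $U$, we therefore have $f^e=\sum a_ib_i$ in $R'$ for some $e\geq1$ and $b_i\in R'$.

Adjoin variables $z_i\mapsto b_i$ to $P$ and $D$, and put $g=\sum a_iz_i\in D$. Adjoin one more variable $t$ to $P$ only, with image $g$ in $D$. Add $t-\tilde g$ to the $h_i$, where $\tilde g$ is a lift of $g$ not involving $t$. Finally replace $f$ by $f^e$. Now $P=C[t,y]$ is a polynomial ring, the composite $\varphi:P\to D\to R'$ sends $t$ to $f$, and the hypotheses preceding Lemma~\ref{blowup} hold.

Choose $c$ and $N$ as there, with $f^N$ also killing the $f$-power torsion of $R$ and hence of $R'$. We obtain an lci map $\varphi':P'\to D\to R'$.

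\medskip
(II) We approximate $\varphi'$ by a map to $R$. Since $R'$ is flat over $R$, we have $\bar R/f^n=\bar R'/f^n$ as well as $R/f^n=R'/f^n$ for all $n$. Choose a $C$-algebra map $\psi:P\to R$ with
\[\psi(t)=f,\qquad\psi\equiv\varphi\pmod{f^{2N+c+1}}.\]
For $j\in\bar J$ the element $\varphi(j)$ is $f$-power torsion, so the image of $\psi(j)$ in $\bar R$ lies in $f^{2N+c+1}\bar R$. Hence the map $P_t\to R_f$ sends $t^{-N}\bar J$ and the $w_i$ into $f^{N+1}\bar R$. It restricts to a map $P^\flat\to\bar R$ which agrees with $P^\flat\to\bar D\to\bar R'$ modulo $f^{N+1}$.

Map $(D/t^N)[W]$ to $R/f^N$ by $D\to R'$ and $W\mapsto0$. The two maps induce the same map $(\bar D/t^N)[W]\to\bar R/f^N$. By \eqref{square} they define an extension $\psi':P'\to R$ of $\psi$.

For $x\in P'$, the difference $\psi'(x)-\varphi'(x)$ lies in $f^NR'$, and it has the form $f^{N+1}b+\tau$ with $\tau$ torsion. Then $\tau\in f^NR'$, so $\tau=0$. Thus $\psi'\equiv\varphi'$ modulo $f^{N+1}R'$.

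\medskip
(III) By Lemma~\ref{congruent}, the composite of $\psi'$ with $R\to R'$ is c.i.\ at every prime containing $f$. The rings $R$ and $R'$ have the same completions at these primes, so $\psi'$ is c.i.\ there too. At the remaining primes it is c.i.\ by Lemma~\ref{jz}(2), because $P'_t=P_t$ is smooth over $C$. So $\psi'$ is a chart of $R$.
\end{proof}

\section{The approximation theorem}

Suppose that $M\to L_{B/A}$ is a lattice, and let $B\to R$ be lci. Then $M\otimes R\to L_{R/A}$ is a lattice. A chart $C\to R$ gives a second one, $L_{C/A}\otimes R\to L_{R/A}$. By Lemma~\ref{ff} they determine an isomorphism $M\otimes R\cong L_{C/A}\otimes R$ in $\cS(R)$. Represent it by maps with perfect cones,
\[M\otimes R\xleftarrow{\ s\ }M'\xrightarrow{\ s'\ }L_{C/A}\otimes R,\]
and define the \emph{index} of the chart to be
\[\iota(C)=[\cone s']-[\cone s]\in K_0(R)/\Z\cdot[R].\]
Any two representatives have a common refinement, and the class of the cone is additive under composition. So the index is well defined. It commutes with lci maps $R\to R'$. For a map $C\to D$ between charts of $R$ we have
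\begin{equation}\label{index}
\iota(D)-\iota(C)=[L_{D/C}\otimes_DR].
\end{equation}

\begin{lemma}\label{balance}
Every chart $C\to R$ factors through a chart of index zero.
\end{lemma}
\begin{proof}
Write $\iota(C)=-[V]$, where $V$ is the image of an idempotent matrix over $R$. The scheme of idempotent matrices is smooth and affine. So there is a factorization $C\to C_1\to R$, with $C_1$ smooth over $C$, such that $V$ comes from a finite projective $C_1$-module $V_1$. Choose $W$ with $\Omega_{C_1/C}\oplus W$ finite free. Then $C_2=\operatorname{Sym}_{C_1}(V_1\oplus W)$ is smooth over $C$ and maps to $R$ through its augmentation. It is a chart by Lemma~\ref{jz}(2), and it has index zero by \eqref{index}.
\end{proof}

\begin{theorem}\label{main}
Let $A$ be a quasi-excellent ring with $[k:k^p]<\infty$ for each of its residue fields $k$ of characteristic $p>0$, for instance $A=\Z$. For a Noetherian $A$-algebra $B$ the following are equivalent:
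\begin{enumerate}
\item $B$ is the colimit of a directed system of $A$-algebras $B_i$ of finite type, with all maps $B_i\to B_j$ and $B_i\to B$ lci.
\item There is an lci map to $B$ from some $A$-algebra of finite type.
\item $B$ is CI-quasi-excellent and $\kappa(B/A)=0$ in $K_{-1}(B)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(1)\Rightarrow(2)$ is clear. For $(2)\Rightarrow(3)$, use Proposition~\ref{constr}(2) and the lattice of $L_{B/A}$ given by a chart.

$(3)\Rightarrow(1)$. By Lemma~\ref{system} we must show that $B$ is approximable. Fix a lattice of $L_{B/A}$, using Lemma~\ref{lattice}. Every localization of $B$ is again CI-quasi-excellent with a lattice.

For an ideal $I$, let $R(I)$ be the $I$-adic completion of $B$. The completion of $R(I)$ at any maximal ideal is a completed local ring of $B$. So the flat map $B\to R(I)$ is lci by (A4). Call $I$ \emph{good} if, for every map $C\to B$ from an $A$-algebra of finite type, the composite $C\to R(I)$ factors through a chart of $R(I)$. We have to prove that $0$ is good.

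\medskip\noindent
\emph{Claim.} Let $\p$ be a prime such that $B_\p$ is approximable, and let $x\notin\p$. If $I+fB$ is good for all $f\in xB\setminus\p$, then $I$ is good.

\medskip
Given $C\to B$, factor $C\to B_\p$ through a chart $C_1$. The map $C_1\to B_\p$ comes from a $C$-algebra map $C_1\to B_g$ with $g\notin\p$. By Proposition~\ref{constr}(1), applied over the base $C_1$, the functor $\AQ_2(B_g/C_1;-)$ is constructible. It kills $k(\p)$. By Lemma~\ref{nak}(3), $C_1\to B_f$ is a chart for some multiple $f\notin\p$ of $xg$. By Lemma~\ref{balance} we may assume that this chart has index zero.

Map $C_1[t^{\pm1}]$ to $B_f$ by $t\mapsto f$, and choose a finite presentation of it over $C[t^{\pm1}]$. Multiplying the generators and then the relations by powers of $t$, we obtain a $C[t]$-algebra $C_2$ of finite type with $(C_2)_t=C_1[t^{\pm1}]$, and a compatible map $C_2\to B$. Thus $C_2\to B_f$ is a chart of index zero.

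Put $R=R(I)$. Its $f$-adic completion is $R'=R(I+fB)$. The maps $C_2\to R_f$ and $C_2\to R'_f$ are charts of index zero. Since $I+fB$ is good, $C_2\to R'$ factors through a chart $D$, which we may also take of index zero. By \eqref{index}, the class of $L_{D/C_2}\otimes R'_f$ lies in $\Z\cdot[R'_f]$. Proposition~\ref{glue} shows that $C_2\to R$ factors through a chart. This proves the claim.

\medskip
Suppose first that $(B,\m)$ is local. By induction on the dimension, $B_\p$ is approximable for all $\p\neq\m$. If some proper ideal is not good, choose a maximal such ideal $I$. It is not $\m$-primary, by Proposition~\ref{complete}. So there are a prime $\p\neq\m$ containing $I$ and an element $x\in\m\setminus\p$. For $f\in xB\setminus\p$ the ideal $I+fB$ is proper and strictly larger than $I$, hence good. This contradicts the claim.

In general we now know that every $B_\p$ is approximable. The unit ideal is trivially good. If $I$ is maximal among the ideals which are not good, the claim with $x=1$ and any prime $\p\supseteq I$ gives a contradiction.
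\end{proof}

\begin{corollary}\label{cases}
Every quasi-excellent $A$-algebra $B$ with $K_{-1}(B)=0$ is approximable, and so is every algebra essentially of finite type over it. This applies to all quasi-excellent Henselian local $A$-algebras.
\end{corollary}
\begin{proof}
Use Theorem~\ref{main} and Corollary~\ref{inherit}. The group $K_{-1}$ of a Henselian local ring is zero \cite[Theorem 3.7]{Dri06}.
\end{proof}

\begin{corollary}\label{properties}
Let $B$ satisfy the conditions of Theorem~\ref{main}. If $B$ is Cohen--Macaulay, Gorenstein, or flat over $A$, then all the $B_i$ can be chosen with the same property. If $B$ is quasi-excellent, this also holds for being reduced and for being normal.
\end{corollary}
\begin{proof}
Let $D\to B$ be a chart and $D_\p\to D'\to\widehat{B_\q}$ a Cohen factorization. The property in question passes from $B$ to $\widehat{B_\q}$. It lifts to the complete local ring $D'$, because the kernel is generated by a regular sequence. For flatness this follows from Nakayama's lemma, applied to $\Tor_1^A(k(\q\cap A),-)$ one element at a time, and the local criterion for flatness. The property then descends to $D_\p$ by faithful flatness.

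So it holds on the image of $\Spec B$. Its locus in $\Spec D$ is open, since $D$ is quasi-excellent and of finite type over $A$ (see \cite[\S24]{Mat86}). In the proof of Lemma~\ref{system}, take $U$ inside this locus. The property then ascends to the smooth $D$-algebra $B_\sigma$.
\end{proof}

\section{An excellent Gorenstein ring with nonzero obstruction}

In this section $A=\Z$. Let $Y=\Spec\Lambda$ be the variety over $\Q$ of idempotent $3\times3$ matrices of rank one. It is smooth of dimension $4$, and it is an affine space bundle over $\mathbb P^2$. So $K_0(\Lambda)=\Z[\lambda]/(\lambda-1)^3$, where $\lambda$ is the class of the image $\mathcal L$ of the universal idempotent. If $\mathcal K$ is its kernel, then $\Omega_Y\cong\Hom(\mathcal L,\mathcal K)\oplus\Hom(\mathcal K,\mathcal L)$. Hence $\det\Omega_Y$ is trivial, whereas
\[[\Omega_Y]=4+3\lambda^{-1}(\lambda-1)^2\notin\Z.\]
The matrix entries $\bar x_i$ give a surjection $R_1=\Q[x_1,\dots,x_9]\to\Lambda$. Its conormal module $N_1$ has rank $5$ and trivial determinant, and $[N_1]=9-[\Omega_Y]\notin\Z$.

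The next lemma uses the intersection construction of Heinzer, Rotthaus and Wiegand \cite{HRW21}.

\begin{lemma}\label{exotic}
There are an excellent regular domain $R_2$ of finite dimension and a surjection $R_2\to\Lambda$ such that the conormal module $N_2$ is free of rank $5$ and $K_0(R_2)\to K_0(\Lambda)$ has image $\Z$.
\end{lemma}
\begin{proof}
Choose $\tau_1,\dots,\tau_9\in t\Q[[t]]$ algebraically independent over $\Q(t)$. Map $S=\Q[t,x_1,\dots,x_9]$ to $T=\Lambda[[t]]$ by $x_i\mapsto\bar x_i+\tau_i$. After inverting $t$ this is the composite
\[S_t\to\Lambda[t^{\pm1},\tau]\to\Lambda\otimes_\Q\Q((t))\to T_t.\]
The first map is smooth. The second is a base change of the regular map $\Q[t^{\pm1},\tau]\to\Q((t))$. The third is a localization of the $t$-adic completion map of the excellent ring $\Lambda\otimes\Q[[t]]$. So the composite is regular, and in particular injective.

Put $R=S_t\cap T$. Then $R_t=S_t$ and $R/tR=\Lambda=T/tT$. The element $t$ is a nonzerodivisor on $R$ and $T$, and $R\to T$ is flat both modulo $t$ and after inverting $t$. Hence it is flat. So $R\to T\times S_t$ is faithfully flat, which makes $R$ Noetherian, regular and finite dimensional. This map is also regular, and $T$ is excellent \cite{Val75}, so $R$ is a G-ring \cite[Theorem 32.2]{Mat86}. Every domain of finite type over $R$ has a nonempty open subset of finite type over $\Q$. Regular loci are therefore open, by Nagata's criterion, and $R$ is excellent.

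By the localization sequence, $K_0(R)$ is generated by $[R]$ and the classes of $\Lambda$-modules. The latter restrict to zero in $K_0(\Lambda)$, since the divisor $t=0$ has trivial normal bundle. Take $R_2=R[u_1,\dots,u_4]$, mapped onto $\Lambda$ with kernel $(t,u_1,\dots,u_4)$.
\end{proof}

\begin{theorem}\label{example}
There is an excellent Gorenstein $\Q$-algebra $G$ of finite dimension with $\kappa(G/\Z)\neq0$. No finitely generated ring has an lci map to $G$.
\end{theorem}
\begin{proof}
Let $B=R_1\times_\Lambda R_2$. It is a reduced Noetherian ring whose irreducible components are $\Spec R_1$ and $\Spec R_2$, so it is excellent.

Suppose that $B$ is approximable. Choose generators for the kernels $I_1,I_2$ of the projections to $R_1,R_2$. Together they generate $I_0=\ker(B\to\Lambda)$. Take a chart $C$ of $B$ over which these generators, and generating relations for each of the three ideals, are defined. Let $C_1,C_2,C_0$ be the corresponding quotients of $C$. By Lemma~\ref{torind}, they are charts of $R_1,R_2,\Lambda$, and these rings are their derived base changes to $B$. It follows that $C_0\otimes^{\mathbf L}_{C_i}R_i=\Lambda$, so $L_{C_0/C_i}\otimes\Lambda\cong N_i[1]$ for $i=1,2$. We get triangles
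\[(L_{C_i/\Z}\otimes R_i)\otimes_{R_i}\Lambda\to L_{C_0/\Z}\otimes\Lambda\to N_i[1].\]
Since $\Z\to R_i$ is lci, the complex $L_{C_i/\Z}\otimes R_i$ is perfect by Lemma~\ref{jz}(3). The first term thus has class in $\Z\subset K_0(\Lambda)$. Hence $[N_1]-[N_2]\in\Z$, a contradiction.

Next we show that $B$ has a dualizing complex. Both $N_i$ have rank $5$ and trivial determinant, so $\mathbf R\!\Hom_{R_i}(\Lambda,R_i)\cong\Lambda[-5]$. Using the resulting trace maps, put
\[\omega=\cone(\Lambda[-5]\to R_1\oplus R_2).\]
Away from $Y$ this is the structure sheaf of a regular scheme. At a point of $Y$, the completed local ring $\widehat B$ has a dualizing complex. Dualizing $0\to\widehat B\to\widehat R_1\oplus\widehat R_2\to\widehat\Lambda\to0$ expresses it, up to shift, as a cone of trace maps of the same form. These maps are unique up to units of $\widehat\Lambda$, which lift to units of $\widehat R_i$. So $\omega\otimes\widehat B$ is dualizing. As $B$ has finite dimension, $\omega$ is dualizing. It lies in the same degree at both associated primes of $B$.

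By Kawasaki \cite[Theorem 1.3]{Kaw02}, a ring with a dualizing complex whose codimension function is constant on the associated primes has a Cohen--Macaulay Rees algebra. Let $B'$ be such an algebra for $B$. It has a canonical module, and the trivial extension $G$ of $B'$ by this module is Gorenstein. The ring $G$ is of finite type over $B$, hence excellent, and it surjects onto $B$. By Corollary~\ref{inherit} it is not approximable. Theorem~\ref{main} finishes the proof.
\end{proof}

\noindent{\bf Remarks:}
\begin{enumerate}
\item If $R$ is an lci ring, then $\Z\to R$ is a chart, so $R$ and all its quotients are approximable. The ring $G$ is therefore not a quotient of any lci ring.

\item Modules can be approximated along with the ring. If $B=\varinjlim B_i$ is as in Theorem~\ref{main}, then Lemma~\ref{torind} shows that every finitely generated $B$-module is $M_i\otimes^{\mathbf L}_{B_i}B$ for some $i$ and some finitely generated $B_i$-module $M_i$.

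\item Two related questions are not decided here. One is whether the condition on the residue fields of $A$, which enters only through Proposition~\ref{complete}, can be dropped. The other is whether an excellent Cohen--Macaulay ring with $\kappa\neq0$ is always a filtered colimit of finitely generated Cohen--Macaulay rings when the maps are not required to be lci.
\end{enumerate}

\end{document}
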